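\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf The Tree Conjecture in Diameter Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every tree of diameter six is determined, among all trees, by its chromatic symmetric function. Six was the first diameter for which Stanley's Tree Conjecture was open. The main step holds for trees of any diameter: if two trees on $n$ vertices have the same chromatic symmetric function, then their numbers of nested pairs of limbs agree, unless they disagree at three distinct sizes, each below $n/2$, whose sum is at least $n$. We combine this with an independence result for rooted trees of height two and with an identity for subtree polynomials.
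\end{abstract}

\section{Introduction}

Birkhoff introduced the chromatic polynomial in 1912, and it takes the same value on all trees with a given number of vertices. In 1995, Stanley \cite{Sta} refined it by recording how often each colour is used. The \emph{chromatic symmetric function} of a finite simple graph $H$ is
$$X_H=\sum_{\kappa}\prod_{v\in V(H)}x_{\kappa(v)},$$
where $\kappa$ runs over the colourings of the vertices by positive integers in which adjacent vertices get different colours. Stanley asked whether two nonisomorphic trees can have the same chromatic symmetric function. The statement that they cannot is known as the \emph{Tree Conjecture}. It is one of the two conjectures that Aliniaeifard, Li and van Willigenburg \cite{ALvW} name as the main ones on this function, which in their framework is the generalized chromatic function of a digraph with only dashed edges.

The conjecture has been verified for trees with at most $29$ vertices \cite{HJ}. It has been proved for spiders \cite{MMW}, for caterpillars \cite{LS}, and for trees with exactly two vertices of degree at least three \cite{WYZ}. Martin, Morin and Wagner \cite{MMW} showed that $X_T$ determines the diameter of a tree $T$, so the conjecture can be considered one diameter at a time. Aliste-Prieto, de Mier, Orellana and Zamora \cite{AdMOZ} proved it in diameter at most five for proper trees, that is, trees in which every non-leaf is adjacent to a leaf. Gonzalez, Orellana and Tomba \cite{GOT} then removed the word ``proper''. In diameter six, Zeng \cite{Zeng} recently settled a class of proper trees in which certain weights are not repeated, and recorded the unrestricted case as open. We settle that case.

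\begin{theorem}\label{thm:main}
Let $T$ be a tree of diameter six, and let $T'$ be any tree with $X_{T'}=X_T$. Then $T'$ is isomorphic to $T$.
\end{theorem}

Together with \cite{GOT}, this proves the Tree Conjecture for all trees of diameter at most six. We do not prove the full conjecture, and Remark \ref{rem:seven} shows where our argument stops in diameter seven.

Two difficulties first appear in diameter six. A tree of diameter at most five consists of stars hanging from one or two vertices. In diameter six, stars hang from arbitrarily many vertices, and we must find out which stars hang from the same one. Secondly, absorbing each leaf into its neighbour turns a tree of diameter six into a vertex-weighted tree of diameter four, and for these the analogue of the conjecture is false. The paths with weights $1,2,1,3,2$ and $1,3,2,1,2$ have the same multiset of types of connected partitions \cite{BTvW,LS}. Hence a proof has to use the fact that every vertex has weight one.

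We use this fact through the following theorem, which holds in every diameter. A \emph{limb} of a tree $T$ is one of the two components left when an edge is deleted. For $a<k$, the \emph{nesting number} $\nu_T(k,a)$ is the number of pairs of limbs $M\subset L$ with $|L|=k$ and $|M|=a$.

\begin{theorem}\label{thm:nesting}
Let $T$ and $T'$ be trees on $n$ vertices with $X_T=X_{T'}$, and let
$$K=\{k<n/2:\ \nu_T(k,a)\neq\nu_{T'}(k,a)\text{ for some }a<k\}.$$
Then either $K$ is empty, or $K$ contains three distinct elements whose sum is at least $n$.
\end{theorem}

The paper is organized as follows. In Section \ref{sec:rooted}, we recall the rooted polynomials that we need. In Section \ref{sec:stars}, we give a short proof of the known fact that $X_T$ counts the limbs that are stars. In Section \ref{sec:nesting}, we prove Theorem \ref{thm:nesting}. Nesting numbers do not separate limbs of equal size, and the next two sections deal with this: Proposition \ref{prop:indep} in Section \ref{sec:indep} applies when the limbs are small compared with the tree, and Proposition \ref{prop:exchange} in Section \ref{sec:exchange} applies when there are at most two of them. We prove Theorem \ref{thm:main} in Section \ref{sec:main}.

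\section{Limbs and Rooted Polynomials}\label{sec:rooted}

This section fixes our notation and collects standard facts. We include their short proofs.

\subsection{Limbs, stars, and boughs}

The \emph{size} $|L|$ of a tree $L$ is its number of vertices. We root a limb of $T$ at the end of the deleted edge that lies in it. The two limbs of an edge are \emph{complements} of each other.

Let $L$ be a rooted tree. Its \emph{height} is the largest distance from the root to a vertex. Its \emph{proper limbs} are its limbs that do not contain the root, and its \emph{branches} are the proper limbs rooted at the neighbours of the root. We write $n_a(L)$ for the number of proper limbs of $L$ of size $a$. There is one proper limb for each edge, so
\begin{equation}\label{eq:edges}
\sum_{a<|L|}n_a(L)=|L|-1.
\end{equation}
If $L$ is a limb of $T$, then the proper limbs of $L$ are exactly the limbs of $T$ that are strictly contained in $L$. Thus $\nu_T(k,a)$ is the sum of $n_a(L)$ over the limbs $L$ of $T$ of size $k$.

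\begin{definition}
A \emph{star} is a rooted tree of height at most one, and $S_a$ denotes the star of size $a$. A \emph{bough} is a rooted tree of height exactly two. The stars and boughs \emph{of} a tree $T$ are the limbs of $T$ that are stars and boughs.
\end{definition}

The branches of a bough $B$ are stars, and $n_a(B)$ of them have size $a$ for each $a\geq2$. Therefore
\begin{equation}\label{eq:bough}
\text{$B$ is determined by $|B|$ and $(n_a(B))_{a\geq2}$,}\qquad\text{and}\qquad\sum_{a\geq2}a\,n_a(B)\leq|B|-1.
\end{equation}

\begin{lemma}\label{lem:six}
Let $T$ be a tree of diameter six on $n$ vertices, with centre $o$. For every edge, the limb that does not contain $o$ is a star or a bough, and the limb that contains $o$ is neither. The boughs of $T$ are branches at $o$, so they are pairwise disjoint and their sizes have sum less than $n$.
\end{lemma}

\begin{proof}
Every vertex is within distance three of $o$. Hence a limb avoiding $o$ has height at most two, and it has height two only if its root is adjacent to $o$. At least two branches at $o$ contain a vertex at distance three from $o$. A limb containing $o$ contains one of these branches but is not rooted in it, so its height is at least three.
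\end{proof}

\subsection{The power sum expansion}

Let $p_1,p_2,\dots$ be the power sum symmetric functions, which are algebraically independent. For a set $A$ of edges of a tree $T$, let $\lambda(A)$ be the partition formed by the sizes of the components of $(V(T),A)$. Stanley \cite[Theorem 2.5]{Sta} proved that $X_T=\sum_A(-1)^{|A|}p_{\lambda(A)}$. Since $|A|=|T|-\ell(\lambda(A))$, knowing $X_T$ is the same as knowing
$$U_T=\sum_{A\subseteq E(T)}p_{\lambda(A)}.$$
The coefficient of $p_\lambda$ in $U_T$ is the number of partitions of $V(T)$ into connected sets with sizes $\lambda$.

We use the rooted version of this polynomial, which is due to Aliste-Prieto, de Mier and Zamora \cite{AdMZ}. For a rooted tree $L$, define
$$R_L(z)=\sum_{S}z^{|S|}\prod_{C}U_C,\qquad\qquad\varphi_L(z)=R_L(z)+U_L,$$
where $S$ runs over the subtrees containing the root and $C$ runs over the components of $L-S$. For a polynomial in $z$ without constant term, write $\br{\sum_{j\geq1}f_jz^j}=\sum_{j\geq1}f_jp_j$. Then
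\begin{equation}\label{eq:rec}
U_L=\br{R_L}\qquad\text{and}\qquad R_L=z\prod_{C\text{ a branch of }L}\varphi_C.
\end{equation}

Give $p_j$ \emph{weight} $j$. The polynomial $R_L$ is monic of degree $|L|$ in $z$, and its coefficient of $z^j$ is homogeneous of weight $|L|-j$. If all proper limbs of $L$ have size at most $m$, then $R_L$ involves only $p_1,\dots,p_m$. In particular, $U_L$ is $p_{|L|}$ plus a polynomial in $p_1,\dots,p_{|L|-1}$.

\subsection{Subtree polynomials}

For a nonempty subtree $S$ of a tree, let $\partial S$ be the number of edges with exactly one end in $S$. For a tree $T$ and a rooted tree $L$, define
$$\Sub_T=\sum_{S\subseteq T}z^{|S|}w^{\partial S},\qquad\qquad G_L=\sum_{\substack{S\subseteq L\\ S\text{ contains the root}}}z^{|S|}w^{\partial S}.$$
In the next proposition, (ii) is a form of a theorem of Gordon and McMahon \cite{GM}, and the first half of (iii) is a form of a theorem of Martin, Morin and Wagner \cite{MMW}.

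\begin{proposition}\label{prop:subtree}
Let $L$ and $T$ be rooted trees.
\begin{itemize}
\item[(i)] We have $G_L=z^{|L|}\prod_N(1+w/G_N)$ and $\Sub_T=G_T+w\sum_NG_N$, where $N$ runs over the proper limbs of $L$ and of $T$, respectively.
\item[(ii)] The polynomial $G_L$ determines the rooted tree $L$.
\item[(iii)] The function $X_T$ determines $\Sub_T$, and $R_L$ determines $G_L$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $G_L=z\prod_C(w+G_C)$, where $C$ runs over the branches of $L$, and the first formula follows by induction. For the second, sort the subtrees by their vertex nearest to the root.

(ii) Each factor $w+G_C$ is monic in $z$, is congruent to $z^{|C|}$ modulo $w$, and equals $w$ at $z=0$. It is irreducible by Eisenstein's criterion. Hence $G_L$ determines the multiset of the $G_C$, and we use induction.

(iii) Set every $p_j$ equal to $q$, and let $w=q/(1+q)$. Then $U_C$ becomes $w(1+q)^{|C|}$ for every tree $C$, so $R_L((1+q)z)$ becomes $(1+q)^{|L|}G_L$. The same substitution recovers $\Sub_T$ from
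$$\sum_{j\geq1}z^j\frac{\partial U_T}{\partial p_j}=\sum_{S\subseteq T}z^{|S|}\prod_CU_C,$$
in which $C$ runs over the components of $T-S$.
\end{proof}

\begin{proposition}\label{prop:half}
Let $T$ and $T'$ be trees on $n$ vertices with $X_T=X_{T'}$. If they have isomorphic limbs of size at least $n/2$, then $T\cong T'$.
\end{proposition}

\begin{proof}
Let $L$ be the common limb, and let $M$ and $M'$ be its complements in $T$ and $T'$. By Equation \ref{eq:rec}, we have $\br{\varphi_L(R_M-R_{M'})}=0$. Suppose that $R_M-R_{M'}$ is nonzero, of degree $d\geq1$ in $z$. Since $|M|\leq|L|$, the product inside the brackets involves only $p_1,\dots,p_{|L|}$. So the coefficient of $p_{|L|+d}$ on the left is the leading coefficient of $R_M-R_{M'}$, a contradiction. Hence $R_M=R_{M'}$, and $M\cong M'$ as rooted trees by Proposition \ref{prop:subtree}.
\end{proof}

\section{Counting Stars}\label{sec:stars}

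Liu and Tang \cite{LT} proved that $X_T$ determines the number of vertices with a given degree and a given number of adjacent leaves. We need the following special case, which we prove directly by a specialization that makes $U_T$ factor.

\begin{proposition}\label{prop:stars}
Let $T$ and $T'$ be trees of diameter at least three with $X_T=X_{T'}$. Then for every $a\geq1$ they have the same number of limbs isomorphic to $S_a$.
\end{proposition}

\begin{proof}
Let $T^\circ$ be the tree obtained by deleting the leaves of $T$. It has at least two vertices. For $v\in T^\circ$, let $\ell(v)$ be the number of leaves of $T$ adjacent to $v$, and let $j(v)+1$ be the degree of $v$ in $T^\circ$. The limbs $S_1$ are the leaves of $T$. For $a\geq2$, the limbs $S_a$ correspond to the vertices with $j(v)=0$ and $\ell(v)=a-1$.

Let $\beta,\pi,p$ be indeterminates, and put
$$z_1=1-p,\qquad z_2=\beta-p,\qquad m_1=-\pi,\qquad m_2=(p+\pi z_1)/z_2.$$
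Specialize $p_i$ to $m_1z_1^i+m_2z_2^i$ for all $i\geq1$, so that $\br f=m_1f(z_1)+m_2f(z_2)$. Then $p_1=p$, so $\varphi_{S_1}=z+p$ takes the values $1$ and $\beta$ at $z_1$ and $z_2$. As $p\to\infty$, we have $z_i/(-p)\to1$ and $m_2\to-(1-\pi)$. For $v\in T^\circ$, let
$$c_v=(1-\pi)^{j(v)}-\beta^{\ell(v)}(-\pi)^{j(v)}.$$
This is nonzero, because $j(v)=0$ forces $\ell(v)\geq1$.

Root $T$ at a leaf $r$ of $T^\circ$. Let $L$ be a proper limb whose root $v$ lies in $T^\circ$, and write $L^\circ=L\cap T^\circ$. We claim that
\begin{equation}\label{eq:limit}
(-p)^{-|L^\circ|}\big(\varphi_L(z_1),\varphi_L(z_2)\big)\longrightarrow(1-\pi,\,-\pi)\prod_{u\in L^\circ}c_u.
\end{equation}
Indeed, $v$ has $j(v)$ children in $T^\circ$ and $\ell(v)$ other children. By induction and Equation \ref{eq:rec},
$$(-p)^{-|L^\circ|}\big(R_L(z_1),R_L(z_2)\big)\longrightarrow(g_1,g_2)=\big((1-\pi)^{j(v)},\ \beta^{\ell(v)}(-\pi)^{j(v)}\big)\prod_{u\in L^\circ-v}c_u.$$
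Adding $U_L$ subtracts $\pi g_1+(1-\pi)g_2$ from both coordinates of the limit. The result is $(g_1-g_2)(1-\pi,-\pi)$, which proves the claim.

The root $r$ has exactly one child in $T^\circ$, and $c_r=1-\beta^{\ell(r)}$. Hence Equations \ref{eq:rec} and \ref{eq:limit} give
$$(-p)^{-|T^\circ|}U_T\longrightarrow-\pi(1-\pi)\prod_{v\in T^\circ}c_v\neq0.$$
So $U_T$ determines $|T^\circ|$, and therefore the number of leaves. It also determines $\prod_vc_v$. At $\pi=0$ this product is $\prod_{j(v)=0}(1-\beta^{\ell(v)})$, which determines the multiset of its exponents $\ell(v)$.
\end{proof}

\section{Nesting Numbers}\label{sec:nesting}

We now prove Theorem \ref{thm:nesting}, using only the coefficients of the $p_\lambda$ with at most three parts. These coefficients were also studied by Orellana and Scott \cite{OS}, who reconstruct a tree with one centroid when one is told, in addition, which pair of edges produces each partition. Their analogues for compositions appear in \cite{BTvW}.

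Throughout this section, $T$ and $T'$ are trees on $n$ vertices with $X_T=X_{T'}$. The number $c(k)$ of limbs of size $k$ is read from the coefficient of $p_kp_{n-k}$, so it is the same for both trees. For positive integers $u,v$ with $u+v<n$, let $D_T(u,v)$ be the number of ordered pairs of disjoint limbs of $T$ with sizes $u$ and $v$. The second limb in such a pair is a proper limb of the complement of the first, so
\begin{equation}\label{eq:D}
\nu_T(k,a)=D_T(n-k,a).
\end{equation}
Define the symmetric function $\delta(u,v)=D_T(u,v)-D_{T'}(u,v)$ of $u$ and $v$, and let $K$ be as in Theorem \ref{thm:nesting}.

\begin{lemma}\label{lem:relations}
The following hold.
\begin{itemize}
\item[(i)] If $u,v,y$ are positive and $u+v+y=n$, then $\delta(u,v)+\delta(u,y)+\delta(v,y)=0$.
\item[(ii)] If $a<k\leq n/2$, then $\delta(k,a)=-\delta(n-k,a)$.
\item[(iii)] If $k\leq n/2$, then $\sum_{a<k}\delta(k,a)=0$.
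\item[(iv)] If $u\geq v$ and $\delta(u,v)\neq0$, then $u>v$ and $\min(u,n-u)\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a partition of a tree into three connected sets, two sets are disjoint limbs and the third lies between them. Conversely, two disjoint limbs that do not cover the tree give such a partition. Hence $D_T(u,v)+D_T(u,y)+D_T(v,y)$ is the number of ordered partitions of $V(T)$ into connected sets with sizes $u,v,y$. This number is determined by the coefficient of $p_up_vp_y$.

(ii) Let $L$ be a limb of size $k$. A limb of size $a$ is too small to contain $L$ or its complement, so it is a proper limb of exactly one of them. Therefore $D_T(k,a)+D_T(n-k,a)=c(k)c(a)$, and likewise for $T'$.

(iii) By Equations \ref{eq:edges} and \ref{eq:D}, we have $\sum_{a<k}D_T(n-k,a)=(k-1)c(k)$, and likewise for $T'$. Now use (ii).

(iv) If $u=v$, then $u<n/2$. Distinct limbs of this size are disjoint, so $D_T(u,u)=c(u)(c(u)-1)$ and $\delta(u,u)=0$. Hence $u>v$. Let $k=\min(u,n-u)$, so that $v<k\leq n/2$. By (ii), we have $\delta(n-k,v)=\pm\delta(u,v)\neq0$, and also $k\neq n/2$. So $k\in K$ by Equation \ref{eq:D}.
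\end{proof}

Part (iii) is the place where we use that all vertices have weight one.

\begin{proof}[Proof of Theorem \ref{thm:nesting}]
Suppose that $K$ is nonempty. Let $k=\max K$ and $d=n-2k>0$, and define
$$f(a)=\delta(k,a)\qquad\text{for }1\leq a<n-k.$$
The function $f$ is not identically zero. If $a\geq k$, then $f(a)=0$ by Lemma \ref{lem:relations}(iv), since for $a>k$ both $a$ and $n-a$ exceed $k$. Hence $\sum_af(a)=0$ by Lemma \ref{lem:relations}(iii).

Applying Lemma \ref{lem:relations}(i) to the triple $k,a,b$ gives
\begin{equation}\label{eq:upper}
f(a)+f(b)=-\delta(a,b)\qquad\text{whenever }a+b=n-k.
\end{equation}
Suppose that $\delta(a,b)\neq0$ for some such pair with $a\geq b$. Then $a>b$ and $\min(a,n-a)\in K$. Since $n-a>k$, this means that $a\in K$, and clearly $a>(n-k)/2$. Moreover $a\neq k$, because for $a=k$ Equation \ref{eq:upper} reads $\delta(k,b)=-\delta(k,b)$.

Summing Equation \ref{eq:upper} over all $a$ gives $\sum_a\delta(a,n-k-a)=0$. This sum is twice its part over $a>(n-k)/2$. So if it has a nonzero term, then it has nonzero terms at two different values $a,a'>(n-k)/2$. Then $k,a,a'$ are distinct elements of $K$ with sum greater than $n$, and we are done. We may therefore assume that
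\begin{equation}\label{eq:anti}
f(a)=-f(n-k-a)\qquad\text{for all }1\leq a<n-k.
\end{equation}

Next let $1\leq a<k$. Apply Lemma \ref{lem:relations}(i) to the triple $n-k,a,k-a$, and then use Lemma \ref{lem:relations}(ii) and Equation \ref{eq:anti}. We obtain
\begin{equation}\label{eq:lower}
\delta(a,k-a)=f(a)+f(k-a)=f(a)-f(a+d).
\end{equation}
By Lemma \ref{lem:relations}(iv), it follows that
\begin{equation}\label{eq:jump}
\text{if $a<k$ and $f(a)\neq f(a+d)$, then $\max(a,k-a)\in K$.}
\end{equation}

Let $a_0$ and $a_1$ be the least and greatest arguments at which $f$ is nonzero. By Equation \ref{eq:anti}, we have $a_0+a_1=n-k$ and $f(a_1)=-f(a_0)$. In particular $k/2<a_1<k$. Since $f(a_1+d)=0$, statement \ref{eq:jump} gives $a_1\in K$.

Let $a_2$ be the first term of the progression $a_0,a_0+d,a_0+2d,\dots$ with $f(a_2+d)\neq f(a_2)$. It exists because $f$ vanishes from $k$ onwards. We have $f(a_2)=f(a_0)$, so $a_0\leq a_2<a_1$. By statement \ref{eq:jump}, the number $a_3=\max(a_2,k-a_2)$ lies in $K$. Since $k-a_2\leq k-a_0=a_1-d$, we have $a_0\leq a_3<a_1$. Hence $k>a_1>a_3$ are three elements of $K$, and
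$$k+a_1+a_3\geq k+a_1+a_0=n.\qedhere$$
\end{proof}

\begin{example}
Attach $1,1,0,2,2$ leaves to the successive vertices of a path on five vertices to obtain $T$, and attach $1,2,1,0,2$ leaves to obtain $T'$. Both trees have $11$ vertices and diameter six. They have the same stars and the same numbers $c(k)$. Their nesting numbers below $11/2$ can differ only at $k=4$ and $k=5$, and they do differ, since $\nu_T(4,2)=1$ and $\nu_{T'}(4,2)=0$. So $X_T\neq X_{T'}$ by Theorem \ref{thm:nesting}. Indeed, $p_5p_4p_2$ has coefficient $0$ in $U_T$ and coefficient $2$ in $U_{T'}$.
\end{example}

\section{Independence of Boughs}\label{sec:indep}

In this section we attach a power series to each rooted tree. We show that $X_T$ determines the sum of these series over the proper limbs of $T$ up to a certain weight, and that the series of boughs are already independent in low weight.

For a rooted tree $L$, let $r_L=R_L(1)$, a polynomial with constant term $1$. Define
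$$t_L=\log\left(1+\frac{U_L}{r_L}\right)\in\mathbb{Q}[[p_1,p_2,\dots]].$$
Every term of $t_L$ has weight at least $|L|$, and $t_L$ involves only $p_1,\dots,p_{|L|}$. Equation \ref{eq:rec} and induction give
\begin{equation}\label{eq:log}
\log r_L=\sum_{N\text{ a proper limb of }L}t_N.
\end{equation}

\begin{proposition}\label{prop:top}
Let $T$ and $T'$ be rooted trees on $n$ vertices with $X_T=X_{T'}$, all of whose proper limbs have size at most $m$. Then every term of
$$\Lambda=\sum_{N\text{ a proper limb of }T}t_N\ -\sum_{N\text{ a proper limb of }T'}t_N$$
has weight at least $n-m$. If $\Lambda=0$, then $T\cong T'$.
\end{proposition}

\begin{proof}
For $j>m$, the variable $p_j$ does not occur in $R_T$, so the coefficient of $z^j$ in $R_T$ is $\partial U_T/\partial p_j$. The same holds for $T'$. Hence $r_T$ and $r_{T'}$ agree in all weights less than $n-m$, and so do their logarithms. The first claim now follows from Equation \ref{eq:log}. If $\Lambda=0$, then $r_T=r_{T'}$, so $R_T=R_{T'}$ by homogeneity, and Proposition \ref{prop:subtree} applies.
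\end{proof}

\begin{proposition}\label{prop:indep}
Let $\gamma$ be a nonzero, finitely supported, rational-valued function on the isomorphism classes of boughs. Let $b$ be the largest size of a bough in its support. Then $\sum_B\gamma(B)\,t_B$ has a nonzero term of weight at most $2b-1$.
\end{proposition}

\begin{proof}
Differentiate with respect to $p_b$, which lowers weights by $b$. The boughs of size less than $b$ contribute nothing. If $|B|=b$, then $r_B$ does not involve $p_b$, and $\partial U_B/\partial p_b=1$. So $\partial t_B/\partial p_b=1/(r_B+U_B)$, which agrees with $1/r_B$ in all weights less than $b$. It is therefore enough to show that
$$F=\sum_{|B|=b}\frac{\gamma(B)}{r_B}$$
has a nonzero term of weight less than $b$.

For $a\geq1$, let $\xi_a=\exp(-t_{S_a})-1$. This series is $-U_{S_a}$ plus terms of weight greater than $a$. All proper limbs of a bough are stars, so Equation \ref{eq:log} gives
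$$F=\sum_{|B|=b}\gamma(B)\prod_{a\geq1}(1+\xi_a)^{n_a(B)}=\sum_{e}F_e\prod_{a\geq1}\xi_a^{e_a},\qquad\text{where}\qquad F_e=\sum_{|B|=b}\gamma(B)\prod_{a\geq1}\binom{n_a(B)}{e_a}.$$
The part of lowest weight of $\prod_a\xi_a^{e_a}$ is $\pm\prod_aU_{S_a}^{e_a}$, of weight $\sum_aae_a$. These parts are linearly independent, because $U_{S_a}$ is $p_a$ plus a polynomial in $p_1,\dots,p_{a-1}$. Hence the lowest weight occurring in $F$ is the minimum of $\sum_aae_a$ over the $e$ with $F_e\neq0$.

Among the boughs of size $b$ in the support of $\gamma$, choose $B_0$ so that $(n_a(B_0))_{a\geq2}$ is maximal in the coordinatewise order. Let $e_1=0$, and let $e_a=n_a(B_0)$ for $a\geq2$. By statement \ref{eq:bough}, only $B_0$ contributes to $F_e$, so $F_e=\gamma(B_0)\neq0$. The same statement gives $\sum_aae_a\leq b-1$.
\end{proof}

\section{Exchanging Subtrees Between Two Limbs}\label{sec:exchange}

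Propositions \ref{prop:top} and \ref{prop:indep} leave the case in which two trees differ only in one or two large branches. In that case the subtree polynomial gives both the sum and the product of two rooted polynomials, and hence the polynomials themselves. Multisets of limbs are always multisets of isomorphism classes of rooted trees.

\begin{proposition}\label{prop:exchange}
Let $T$ and $T'$ be rooted trees with $X_T=X_{T'}$. Then $T$ and $T'$ are isomorphic as unrooted trees in each of the following cases.
\begin{itemize}
\item[(i)] There are branches $H$ of $T$ and $H'$ of $T'$ such that the remaining proper limbs of $T$ and of $T'$ form the same multiset.
\item[(ii)] There are two branches $B_1,B_2$ of $T$ and two branches $B_1',B_2'$ of $T'$ such that the remaining proper limbs of $T$ and of $T'$ form the same multiset. Moreover, the proper limbs of $B_1$ and $B_2$ together form the same multiset as those of $B_1'$ and $B_2'$.
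\end{itemize}
Here the remaining proper limbs are all the proper limbs other than the named branches, including those that lie inside the named branches.
\end{proposition}

\begin{proof}
Let $n=|T|$. In each case put
$$\Pi=z^n\prod_N(1+w/G_N)\qquad\text{and}\qquad\Sigma=w\sum_NG_N,$$
where $N$ runs over the remaining proper limbs. By hypothesis, $\Pi$ and $\Sigma$ are the same for the two trees. So is the subtree polynomial, by Proposition \ref{prop:subtree}(iii).

(i) Let $M$ and $M'$ be the complements of $H$ and $H'$. The remaining proper limbs of $T$ are the proper limbs of $H$ and of $M$. Proposition \ref{prop:subtree}(i) gives
$$G_HG_M=\Pi\qquad\text{and}\qquad\Sub_T=G_M(w+G_H)+wG_H+\Sigma=\Pi+w(G_H+G_M)+\Sigma.$$
The same formulas hold for $T'$. So the pairs $\{G_H,G_M\}$ and $\{G_{H'},G_{M'}\}$ have equal sums and equal products, and therefore they coincide. By Proposition \ref{prop:subtree}(ii), the trees $T$ and $T'$ are obtained by joining the roots of the same two rooted trees.

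(ii) Write $G_i=G_{B_i}$ and $G_i'=G_{B_i'}$. The second hypothesis and Proposition \ref{prop:subtree}(i) give $G_1G_2=G_1'G_2'$. Let $M$ be the rooted tree $T-B_1-B_2$, and define $M'$ likewise. Then $G_MG_1G_2=\Pi=G_{M'}G_1'G_2'$, so $G_M=G_{M'}$. We have
$$\Sub_T=G_M(w+G_1)(w+G_2)+w(G_1+G_2)+\Sigma.$$
Subtracting the same formula for $T'$ leaves
$$w(G_M+1)(G_1+G_2-G_1'-G_2')=0.$$
Since $z$ divides $G_M$, we have $G_M+1\neq0$. So the pairs $\{G_1,G_2\}$ and $\{G_1',G_2'\}$ have equal sums and equal products, and they coincide. Thus $G_T=G_{T'}$, and Proposition \ref{prop:subtree}(ii) applies.
\end{proof}

\section{Trees of Diameter Six}\label{sec:main}

We now assemble the proof. Besides the power sum expansion, the only result that we quote is that two trees with the same chromatic symmetric function have the same diameter \cite{MMW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both trees have diameter six and the same number $n$ of vertices. By Proposition \ref{prop:stars}, they have the same multiset of stars. If one of these stars has size at least $n/2$, then we are done by Proposition \ref{prop:half}. So assume that every star has size less than $n/2$.

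\paragraph{The nesting numbers agree.}
For a bough $B$ of either tree, let $s(B)=\min(|B|,n-|B|)$. For $k\leq n/2$, the coefficient of $p_kp_{n-k}$ counts the edges whose smaller limb has size $k$. By Lemma \ref{lem:six}, exactly one limb of each edge is a star or a bough. Since the stars agree, the numbers $s(B)$ form the same multiset $\mathcal M$ for $T$ as for $T'$. The sum of $\mathcal M$ is less than $n$, again by Lemma \ref{lem:six}.

Let $k<n/2$ with $k\notin\mathcal M$. A limb of size $k$ is not a bough, the complement of a bough, or the complement of a star. So it is a star, and $\nu_T(k,a)=\nu_{T'}(k,a)$ for all $a$. Hence the set $K$ of Theorem \ref{thm:nesting} is contained in $\mathcal M$. No three distinct elements of $\mathcal M$ have sum at least $n$, so $K$ is empty.

Call a size $k$ \emph{unmatched} if $T$ and $T'$ have different multisets of boughs of size $k$. Suppose that $k<n/2$ and that neither tree has a bough of size $n-k$. Then every limb of size $k$ is a star or a bough. Subtracting the contribution of the stars from the nesting numbers, and using statement \ref{eq:bough}, we obtain the following for every such $k$.
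\begin{itemize}
\item[($*$)] The two trees have equally many boughs of size $k$, and for each $a$ the sum of $n_a(B)$ over these boughs is the same in both trees. In particular, if $k$ is unmatched, then each tree has at least two boughs of size $k$.
\end{itemize}

\paragraph{Case 1: one of the trees has a bough of size at least $n/2$.}
Say that $T$ has such a bough $B$. Let $H$ be its complement, and let $h=|H|\leq n/2$. The other boughs of $T$ are disjoint and lie in $H$ away from its root, so their total size is less than $h$. Thus $h$ occurs exactly once in $\mathcal M$ and exceeds all the other elements.

Let $B'$ be the bough of $T'$ with $s(B')=h$. Any other bough $C$ of $T'$ has $s(C)<h$. It is disjoint from $B'$, which has size at least $h$, so $|C|\leq n-h$. Therefore $|C|<h$.

Let $H'$ be a limb of size $h$ among $B'$ and its complement. Root $T$ and $T'$ at the roots of the complements of $H$ and $H'$. Then $H$ is a branch of $T$, and the other proper limbs of $T$ are its stars and its boughs of size less than $h$. The same holds for $H'$ and $T'$. All these limbs have size at most $n/2$, so by Proposition \ref{prop:top} every term of
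$$\Lambda=t_H-t_{H'}+\sum_{|C|<h}\gamma(C)\,t_C$$
has weight at least $n/2\geq h$. Here $C$ runs over isomorphism classes of boughs, and $\gamma(C)$ is the multiplicity of $C$ in $T$ minus its multiplicity in $T'$.

Suppose that some size less than $h$ is unmatched, and let $b$ be the largest such size. Neither tree has a bough of size $n-b$, since $n-b>n-h$. So ($*$) applies, $T$ has two boughs of size $b$, and $2b<h$. By Proposition \ref{prop:indep}, the sum over $C$ has a nonzero term of weight less than $h$. The series $t_H$ and $t_{H'}$ have no terms of weight less than $h$, so this term survives in $\Lambda$, a contradiction.

Hence no size less than $h$ is unmatched, and $T\cong T'$ by Proposition \ref{prop:exchange}(i).

\paragraph{Case 2: all boughs of both trees have size less than $n/2$.}
Now ($*$) holds for every $k<n/2$. Root both trees at their centres, so that their proper limbs are their stars and boughs. The largest size $m$ of a proper limb is the same in both trees, and $m<n/2$. With $\gamma$ as before, Proposition \ref{prop:top} shows that every term of
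$$\Lambda=\sum_C\gamma(C)\,t_C$$
has weight at least $n-m$. If no size is unmatched, then $\Lambda=0$ and we are done.

Otherwise, let $b$ be the largest unmatched size. Proposition \ref{prop:indep} gives
$$2b-1\geq n-m.$$
By ($*$), each tree has at least two branches of size $b$. If $m>b$, then $T$ also has a branch of size $m$, so $n>m+2b$, which contradicts the displayed inequality. Hence $m=b$ and $n<3b$. It follows that each tree has exactly two boughs of size $b$, and that its other boughs have total size less than $n-2b<b$.

Suppose that some size less than $b$ is unmatched, and let $b_1$ be the largest such size. By ($*$), we have $2b_1<b$. By Proposition \ref{prop:indep}, the series $\sum_{|C|<b}\gamma(C)t_C$ has a nonzero term of weight less than $b$. The boughs of size $b$ contribute no terms of weight less than $b$, so this term survives in $\Lambda$. Since $b<n-m$, this is a contradiction.

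Therefore, apart from the two boughs of size $b$ in each tree, $T$ and $T'$ have the same multiset of proper limbs. The proper limbs of a bough are stars, so they are determined by their sizes. By ($*$), those of the two boughs of size $b$ in $T$ form the same multiset as those of the two in $T'$. Hence $T\cong T'$ by Proposition \ref{prop:exchange}(ii).
\end{proof}

\begin{remark}\label{rem:seven}
Propositions \ref{prop:stars}, \ref{prop:top} and \ref{prop:exchange} and Theorem \ref{thm:nesting} place no upper bound on the diameter. In a tree of diameter seven, the smaller limb of the central edge can itself contain a large bough. The sizes of that limb, of that bough, and of a bough on the other side can then have sum at least $n$. So Theorem \ref{thm:nesting} no longer forces the nesting numbers to agree, and our proof does not cover this diameter.
\end{remark}

\end{document}
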